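\documentclass[letterpaper, 11pt, notitlepage]{article}
\usepackage{times}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{defn}[1][Definition.]{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\DeclareMathOperator{\sgn}{sgn}

\title{There is no 11-Clue Sudoku: A Computer-Free Partial Solution of the Minimum Number of Clues Problem via Counting Modulo 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt

\maketitle

\begin{abstract}
How few clues can determine a sudoku grid?
McGuire, Tugemann and Civario showed by a computation of about 7.1~million core hours that the answer is 17, and they remarked that no theoretical argument was known to exclude even 8~clues.
In this article we give a short proof, using no computer, that at least 12 clues are needed.
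We also prove that at least 18 clues are needed whenever some band or stack holds at most two of them.
The method is to count certain completions with signs and to reduce the count modulo~3.
We do not recover the full bound of 17: for general puzzles with 12 to 16 clues, the known proofs still depend on exhaustive search.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{sudoku solution grid} is a \mbox{$9 \times 9$} array in which each of the digits $1,\ldots,9$ occurs once in every row, once in every column and once in every one of the nine \mbox{$3 \times 3$} boxes.
A \emph{puzzle} is a partly filled array, and its entries are called \emph{clues}.
A solution grid that agrees with all the clues is a \emph{completion} of the puzzle, and a puzzle with exactly one completion is \emph{proper}.

Proper puzzles with 17 clues exist, and the main theorem of McGuire, Tugemann and Civario~\cite{mtc} says that there are none with fewer.
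Their proof examines each of the $5,\!472,\!730,\!538$ essentially different solution grids.
Reasoning by hand has lagged far behind.
Seven clues leave two digits unused, and these can be exchanged, but it is pointed out in the introduction of~\cite{mtc} that the case of eight clues had no theoretical proof.
We know of none that has appeared since.
This raises the following question:

\begin{center}
	\fbox{\begin{minipage}[c]{9cm}
		\begin{center}
			How many clues can be shown to be necessary by an argument that a reader can check by hand?
		\end{center}
	\end{minipage}}
\end{center}

\noindent
Our answer is as follows.

\begin{thm}\label{thm:twelve}
	Every proper sudoku puzzle has at least $12$ clues.
\end{thm}

The three horizontal strips of boxes are called \emph{bands}, and the three vertical strips are called \emph{stacks}.
Theorem~\ref{thm:twelve} comes from a statement about a single band and a single stack.

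\begin{thm}\label{thm:cross}
	No proper sudoku puzzle has both a band with at most three clues and a stack with at most three clues.
\end{thm}

For a still emptier band the method gives more than 17.

\begin{thm}\label{thm:eighteen}
	If a proper sudoku puzzle has a band with at most two clues, then each stack has at least six clues, so that the puzzle has at least $18$ clues.
	The same holds with bands and stacks exchanged.
\end{thm}

\subsection{Summary description of method}

We start from one completion and rearrange the digits inside the top band and the left stack.
Each completion obtained in this way is given a sign.
The proof of Theorem~\ref{thm:cross} then has three steps:
\begin{enumerate}
	\item show that, if the stack has at most three clues, certain signed sums over its rearrangements are zero;
	\item show that, if the band has at most three clues, the signed number of ways to fill it is congruent modulo~3 to a combination of the terms summed in the first step;
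	\item conclude that the signed number of all the completions obtained is a multiple of~3, which rules out there being only one.
\end{enumerate}
After fixing notation in Section~\ref{sec:strategy}, we carry out these steps in Sections~\ref{sec:stack}, \ref{sec:band} and \ref{sec:final}.
Theorem~\ref{thm:eighteen} is proved in Section~\ref{sec:two}.

\subsection{Miscellaneous comments}

This article falls short of a simpler proof of the full theorem of~\cite{mtc}.
It proves that theorem for puzzles with at most 11 clues, and for puzzles with up to 16 clues that fall under Theorem~\ref{thm:cross} or Theorem~\ref{thm:eighteen}.
Section~\ref{sec:remains} describes what is left.
Our proofs use no result from~\cite{mtc} and no computation.
The only theorem we quote is Hall's, and it is needed for Theorem~\ref{thm:eighteen} alone.

\section{History}\label{sec:history}

\subsection{Previous work by others}

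\begin{itemize}
	\item As reported in~\cite{mtc}, a group at the University of Graz excluded 11-clue puzzles by a distributed search in 2007--2008.
	Theorem~\ref{thm:twelve} gives their result without a computer.

	\item The bound of 17 was announced in January 2012~\cite{mtc}.
	Lin and Wu~\cite{linwu} had developed a search along the same lines.

	\item We recall that members of the online sudoku forums, notably those writing as Serg and blue, used computer searches to classify the clue patterns in one band and one stack that never give a proper puzzle.
	We have not been able to consult this work.
	The statement of Theorem~\ref{thm:cross} may well be implicit in it, so the novelty we claim for that theorem lies in its proof.

	\item In October 2026, Bean~\cite{bean} proved that a partial Latin square of order $n$ with fewer than $\lfloor n^2/4 \rfloor$ entries has an even number of completions.
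	This is the work closest in spirit to ours, since it too excludes uniqueness by combining a congruence with the pigeonhole principle.
	It does not apply directly to sudoku, where a second Latin square may violate the box rule.

	\item In December 2026, Li~\cite{li} proved that a proper \mbox{$n^2 \times n^2$} sudoku needs $\Omega(n^4)$ clues.
	That result concerns large $n$ and gives no bound for the \mbox{$9 \times 9$} grid.
\end{itemize}

\subsection{Sources of the ideas used here}

The observation that a band interacts with the rest of the grid only through the sets of digits in its columns underlies the enumeration of grids by Felgenhauer and Jarvis~\cite{felgen}.
Viewing a band as an edge colouring of a bipartite graph is standard; see, e.g.,~\cite{li}.
Counting colourings with signs is the method of Alon and Tarsi~\cite{alon}, and our first step follows the pattern of the usual proof of the Chevalley--Warning theorem~\cite{warning}.
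Signed counts of 3-edge-colourings in which each closed loop contributes a factor $-2$ go back to Penrose~\cite{penrose}.
Our second step exploits the fact that this factor is $1$ modulo~3.

\section{Overall strategy}\label{sec:strategy}

Permuting the bands, permuting the stacks and transposing the grid all take proper puzzles to proper puzzles.
It is therefore enough to study the top band and the left stack.
From now on we fix a puzzle $P$ and a completion $G$ of $P$.

\subsection{Bases}

We first fill the bottom six rows, and only then the top band.
A \emph{mini-row} is a set of three cells common to a row and a box.

\begin{defn}
	A \emph{base} is a filling $L$ of rows 4--9 with the following properties:
	\begin{enumerate}
		\item[(B1)] $L$ is obtained from rows 4--9 of $G$ by permuting the digits within each of the six mini-rows that lie in the left stack;
		\item[(B2)] no column of $L$ contains a digit twice;
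		\item[(B3)] $L$ agrees with the clues in rows 4--9, and if the top-left box has a clue $d$ in column $j$, then $d$ does not occur in column $j$ of $L$.
	\end{enumerate}
\end{defn}

Rows 4--9 of $G$ form a base, which we call $L_G$.
By (B1), the rows and boxes of any base obey the rules of sudoku.

In a base $L$, each digit $d$ occurs in exactly two columns of each stack.
We write \mbox{$c_L(d) \in \{1,2,3\}$} for the column of the left stack from which $d$ is missing.

\subsection{The top band as a graph}

Given a base $L$, let $\Gamma_L$ be the bipartite graph on the nine columns and the nine digits that has an edge $(j,d)$ whenever $d$ is missing from column $j$ of $L$.
We note three properties.
\begin{itemize}
	\item Each column has three edges, and each digit has one edge into each stack. In particular $\Gamma_L$ is 3-regular.
	\item The edges at columns 1--3 are the pairs $(c_L(d),d)$. The edges at columns 4--9 do not depend on~$L$.
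	\item A clue $d$ in column $j$ of the top band gives an edge $(j,d)$ of every $\Gamma_L$, by (B3) if \mbox{$j \leq 3$} and by (B1) otherwise. We call it a \emph{clue edge}.
\end{itemize}
We regard a perfect matching $\rho$ of $\Gamma_L$ both as a set of edges and as the permutation of $\{1,\ldots,9\}$ that sends each column to its partner.
Thus $\rho$ has a sign, $\sgn \rho$.

\begin{defn}
	A \emph{colouring} of $\Gamma_L$ is an ordered triple $(\rho_1,\rho_2,\rho_3)$ of pairwise disjoint perfect matchings.
	Its \emph{sign} is \mbox{$\sgn\rho_1 \, \sgn\rho_2 \, \sgn\rho_3$}.
	A colouring is an \emph{extension} of $L$ if, for each \mbox{$i = 1,2,3$}, the edges of all clues in row $i$ belong to $\rho_i$.
	We write $N(L)$ for the sum of the signs of the extensions of $L$.
\end{defn}

A colouring fills the top band if we put the digit $\rho_i(j)$ in row $i$ and column $j$.
The rows are then correct because each $\rho_i$ is a permutation.
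The columns are correct because every edge is used once, and the boxes are correct because each digit has one edge into each stack.
Hence a base together with an extension is a completion of $P$.
Different pairs give different completions, and $G$ is one of them.

In particular, \emph{if $P$ is proper, then $L_G$ has exactly one extension and no other base has any.}

\section{Counting in the left stack}\label{sec:stack}

This section carries out Step~1.
For \mbox{$p,q,r \in \{1,2,3\}$}, let $\varepsilon(p,q,r)$ be the sign of the permutation $(p,q,r)$ if the three numbers are distinct, and 0 otherwise.
We need two facts about this function.
First, since it is antisymmetric,
\begin{equation}\label{eq:sumzero}
	\text{the sum of $\varepsilon$ over any two of its arguments, the third being fixed, is } 0.
\end{equation}
Second, $\varepsilon$ is a sum of terms that each involve only two of the arguments:
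\begin{equation}\label{eq:pairs}
	\varepsilon(p,q,r) \;=\; \tfrac12 (q-p)(r-p)(r-q) \;=\; \tfrac12\, pq(q-p) + \tfrac12\, qr(r-q) + \tfrac12\, rp(p-r).
\end{equation}

\begin{prop}\label{prop:stack}
	Suppose that the left stack contains $\ell$ clues.
	Then each base $L$ can be given a sign \mbox{$w(L) = \pm 1$} with the following property.
	If \mbox{$\ell + m \leq 5$}, then for all digits \mbox{$x_1,\ldots,x_m$} and every function \mbox{$F\colon \{1,2,3\}^m \to \mathbb{Z}$},
	$$\sum_{L} w(L)\, F\bigl(c_L(x_1),\ldots,c_L(x_m)\bigr) \;=\; 0,$$
	where the sum is over all bases.
\end{prop}

\begin{proof}
	Number the boxes of the left stack \mbox{$a = 1,2,3$} from the top.
	We introduce 27 variables \mbox{$u_{a,d} \in \{1,2,3\}$}, where $u_{a,d}$ is to be the column of the digit $d$ in box $a$.
	Let $W(u)$ be the product of the following factors:
	\begin{enumerate}
		\item[(i)] $\varepsilon(u_{1,d},u_{2,d},u_{3,d})$ for each of the nine digits $d$;
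		\item[(ii)] $\varepsilon(u_{a,x},u_{a,y},u_{a,z})$ for each of the six mini-rows in the boxes \mbox{$a = 2,3$}, where \mbox{$x<y<z$} are the digits that $G$ has in this mini-row;
		\item[(iii)] the indicator of \mbox{$u_{a,d} = j$} for each of the $\ell$ clues, where $a$, $d$ and $j$ are the box, digit and column of the clue.
	\end{enumerate}
	The factors (ii) are all nonzero exactly when the variables with \mbox{$a = 2,3$} describe a filling $L$ that satisfies (B1).
	Given this, the factors (i) are all nonzero exactly when (B2) holds and \mbox{$u_{1,d} = c_L(d)$} for all $d$.
	The factors (iii) then express (B3).
	So the assignments $u$ with \mbox{$W(u) \neq 0$} correspond bijectively to the bases, and we define \mbox{$w(L) = W(u) = \pm 1$}.
	The sum in the statement becomes
	$$\sum_{u \in \{1,2,3\}^{27}} W(u)\, F(u_{1,x_1},\ldots,u_{1,x_m}).$$

	Expand the six factors (ii) by means of (\ref{eq:pairs}).
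	Each resulting term is the product of the nine factors (i) and a function $R$ that depends on at most
	$$6 \times 2 + \ell + m \;\leq\; 17$$
	of the variables.
	As \mbox{$17 < 9 \times 2$}, there is a digit $d$ such that $R$ involves at most one of \mbox{$u_{1,d}, u_{2,d}, u_{3,d}$}.
	The other two of these variables occur only in the factor \mbox{$\varepsilon(u_{1,d},u_{2,d},u_{3,d})$}.
	Summing over those two first, we see from (\ref{eq:sumzero}) that the term contributes 0.
\end{proof}

\begin{cor}\label{cor:stack}
	If the left stack contains at most five clues, then there is a base other than $L_G$.
	If it contains at most three clues, then for all digits $x,y,z$,
	$$\sum_L w(L)\, \varepsilon\bigl(c_L(x),c_L(y),c_L(z)\bigr) \;=\; 0.$$
\end{cor}

\begin{proof}
	For the first claim take \mbox{$m = 0$} and \mbox{$F = 1$}, so that the signs of the bases add up to 0.
	For the second, apply the proposition with \mbox{$m = 2$} to each of the three terms in (\ref{eq:pairs}).
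\end{proof}

\section{Counting in the top band}\label{sec:band}

This section carries out Step~2.
For a base $L$, a set $E$ of clue edges and a clue edge $f$, put
$$D_L(E,f) \;=\; \sum_\rho \sgn \rho,$$
where $\rho$ runs over the perfect matchings of $\Gamma_L$ that contain $E$ and do not contain $f$.

\subsection{Removing two rows modulo 3}

The next lemma replaces a count of whole bands by a count of single rows.

\begin{lemma}\label{lemma:cycles}
	Let \mbox{$i,k \in \{1,2,3\}$} be distinct.
	The sum of the signs of the colourings of $\Gamma_L$ with \mbox{$E \subseteq \rho_i$} and \mbox{$f \in \rho_k$} is congruent to $D_L(E,f)$ modulo~$3$.
\end{lemma}

\begin{proof}
	The sign of a colouring is symmetric in its three matchings, so we may assume that \mbox{$i = 1$} and \mbox{$k = 2$}.
	Fix a perfect matching $\rho_1$ that contains $E$ but not $f$.
	The remaining edges form a 2-regular bipartite graph, that is, a disjoint union of even cycles, say $q$ of them.

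	The edges of each cycle must be assigned alternately to $\rho_2$ and $\rho_3$.
	This can be done in two ways, except on the cycle through $f$, where the choice is forced.
	So there are $2^{q-1}$ possibilities for $(\rho_2,\rho_3)$.
	For each of them, the permutation $\rho_2^{-1}\rho_3$ of the nine columns has exactly $q$ cycles, and hence
	$$\sgn\rho_2\,\sgn\rho_3 \;=\; (-1)^{9-q} \;=\; (-1)^{q-1}.$$
	The colourings with the given $\rho_1$ therefore contribute
	$$(-2)^{q-1} \sgn \rho_1 \;\equiv\; \sgn\rho_1 \pmod 3.$$
	Summing over $\rho_1$ proves the lemma.
\end{proof}

\subsection{Dependence on the base}

\begin{lemma}\label{lemma:tail}
	Given $E$ and $f$, there are integers $a_{xyz}$ such that, for every base $L$,
	$$D_L(E,f) \;=\; \sum_{x<y<z} a_{xyz}\, \varepsilon\bigl(c_L(x),c_L(y),c_L(z)\bigr).$$
\end{lemma}

\begin{proof}
	Call a sequence $(t_4,\ldots,t_9)$ of distinct digits a \emph{tail} if each $(j,t_j)$ is an edge of $\Gamma_L$.
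	The set of tails does not depend on $L$.
	Fix a tail, let \mbox{$x<y<z$} be the three digits that it omits, and let $s$ be the sign of the permutation $(x,y,z,t_4,\ldots,t_9)$.

	A perfect matching $\rho$ with this tail must match $x,y,z$ to the columns $c_L(x),c_L(y),c_L(z)$.
	So $\rho$ exists precisely when these three columns are distinct.
	It is then unique, and
	$$\sgn \rho \;=\; s \cdot \varepsilon\bigl(c_L(x),c_L(y),c_L(z)\bigr).$$

	Moreover, the tail alone decides which clue edges $(j,d)$ belong to $\rho$.
	If \mbox{$j \geq 4$}, the condition is \mbox{$t_j = d$}.
	If \mbox{$j \leq 3$}, then \mbox{$c_L(d) = j$} for every base, and the condition is \mbox{$d \in \{x,y,z\}$}.
	We may therefore take $a_{xyz}$ to be the sum of the signs $s$ over those tails that omit $x,y,z$ and for which these conditions hold for every edge of $E$ and fail for $f$.
\end{proof}

\begin{prop}\label{prop:band}
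	Suppose that the top band contains at most three clues and that at least two of its rows contain a clue.
	Then there are integers $b_{xyz}$ such that, for every base $L$,
	$$N(L) \;\equiv\; \sum_{x<y<z} b_{xyz}\, \varepsilon\bigl(c_L(x),c_L(y),c_L(z)\bigr) \pmod 3.$$
\end{prop}

\begin{proof}
	If the clues occupy exactly two rows, then one of these rows has a single clue.
	Let $f$ be its edge, and let $E$ be the set of the other clue edges.
	Lemma~\ref{lemma:cycles} gives \mbox{$N(L) \equiv D_L(E,f) \pmod 3$}.

	Otherwise rows 1, 2 and 3 have one clue each, with edges $e$, $f$ and $g$, say.
	The extensions of $L$ are the colourings with \mbox{$e \in \rho_1$} and \mbox{$f \in \rho_2$}, less those that also have \mbox{$g \in \rho_1$}, less those that also have \mbox{$g \in \rho_2$}.
	Lemma~\ref{lemma:cycles} applies to each of these three sets of colourings, and yields
	$$N(L) \;\equiv\; D_L(\{e\},f) - D_L(\{e,g\},f) - D_L(\{f,g\},e) \pmod 3.$$

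	In both cases the result now follows from Lemma~\ref{lemma:tail}.
\end{proof}

\section{The final count}\label{sec:final}

We are ready for Step~3.
Note that in a proper puzzle every band has clues in at least two of its rows, because two rows of a band that are both free of clues can be exchanged.

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
	Suppose that $P$ is proper and that the top band and the left stack each contain at most three clues.
	By Proposition~\ref{prop:band} and Corollary~\ref{cor:stack},
	$$\sum_L w(L)\,N(L) \;\equiv\; \sum_{x<y<z} b_{xyz} \sum_L w(L)\, \varepsilon\bigl(c_L(x),c_L(y),c_L(z)\bigr) \;=\; 0 \pmod 3.$$
	On the other hand, $L_G$ has exactly one extension and no other base has any.
	So the left-hand side is $\pm 1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
	If a puzzle has at most 11 clues, then one of its three bands has at most three clues, and so does one of its three stacks.
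	By Theorem~\ref{thm:cross}, the puzzle is not proper.
\end{proof}

\section{Bands with only two clues}\label{sec:two}

In this section we prove Theorem~\ref{thm:eighteen}.
Assume that $P$ is proper and that the top band has at most two clues.
By the remark at the start of Section~\ref{sec:final}, it has exactly two, and they lie in different rows.
Let $e$ and $f$ be their edges.

\begin{lemma}\label{lemma:boxes}
	The two clues lie in different stacks.
\end{lemma}

\begin{proof}
	Lemma~\ref{lemma:cycles} gives \mbox{$D_{L_G}(\{e\},f) \equiv N(L_G) = \pm 1 \pmod 3$}.
	Let $A$ be the \mbox{$9 \times 9$} matrix that has a 1 in position $(d,j)$ if $(j,d)$ is an edge of $\Gamma_{L_G}$, and a 0 otherwise.
	Replace by 0 the entry of $f$, and also all entries in the column of $e$ other than that of $e$ itself.
	The determinant of the resulting matrix is $D_{L_G}(\{e\},f)$.

	If the two clues were in the same stack, then the six columns of $A$ belonging to the other two stacks would be unchanged.
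	For each of these two stacks, the three columns add up to the all-ones vector.
	The determinant would therefore be 0, a contradiction.
\end{proof}

For the next lemma we need Hall's theorem~\cite{hall}: if a finite bipartite graph with two sides of equal size has no perfect matching, then on either side there is a set $J$ of vertices that has fewer than $|J|$ neighbours.

\begin{lemma}\label{lemma:hall}
	Every base has an extension.
\end{lemma}

\begin{proof}
	Let $L$ be a base.
	It suffices to find a perfect matching of $\Gamma_L$ that contains $e$ but not $f$, because the remaining edges can then be assigned to the other two rows as in the proof of Lemma~\ref{lemma:cycles}.

	Suppose that there is no such matching, and write \mbox{$e = (j,d)$}.
	Apply Hall's theorem to the graph obtained by deleting the column $j$, the digit $d$ and the edge $f$.
	We get a set $J$ of columns, \mbox{$j \notin J$}, that has fewer than $|J|$ neighbours in this graph.
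	Let $X$ consist of these neighbours together with $d$, so that \mbox{$|X| \leq |J|$}.
	Writing $\partial J$ and $\partial X$ for the sets of edges of $\Gamma_L$ that meet $J$ and $X$, we have
	$$\partial J \setminus \{f\} \;\subseteq\; \partial X \setminus \{e\}.$$
	The set on the left has at least \mbox{$3|J| - 1$} elements, and the set on the right has exactly \mbox{$3|X| - 1$}.
	So the two sets are equal.

	Now count their edges stack by stack.
	In each of the two stacks that do not contain $f$, the set on the left has a multiple of three edges.
	By Lemma~\ref{lemma:boxes}, exactly one of these two stacks contains $e$.
	The set on the right has \mbox{$|X| - 1$} edges in that stack and $|X|$ edges in the other.
	These two numbers cannot both be multiples of~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eighteen}]
	Suppose that some stack has at most five clues; we may take it to be the left one.
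	By Corollary~\ref{cor:stack} there is a base \mbox{$L \neq L_G$}, and by Lemma~\ref{lemma:hall} this base has an extension.
	This gives a second completion of $P$, a contradiction.
	The statement for a stack with at most two clues follows by transposing.
\end{proof}

\section{What remains}\label{sec:remains}

Our results show that a proper puzzle with at most 16 clues would have between 12 and 16 clues, with at least three in every band and in every stack.
Furthermore, either all its bands or all its stacks would have at least four clues.

We have not been able to exclude these puzzles by hand, even those with exactly four clues in each band and each stack.
Both halves of the argument stop at this point.
In the band, Lemma~\ref{lemma:cycles} does not cover two clues in each of two rows.
In the stack, the choice \mbox{$\ell = 4$} and \mbox{$m = 2$} allows the function $R$ in the proof of Proposition~\ref{prop:stack} to involve 18 variables, so that the pigeonhole principle no longer applies.
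For the remaining puzzles one must still appeal to a computation such as that of~\cite{mtc}.

\begin{thebibliography}{9}

\bibitem{alon}
N.~Alon and M.~Tarsi, \emph{Colorings and orientations of graphs}, Combinatorica \textbf{12} (1992), 125--134.

\bibitem{bean}
R.~Bean, \emph{A counting proof for the smallest critical set in a Latin square}, arXiv:2610.18199 (2026).

\bibitem{felgen}
B.~Felgenhauer and F.~Jarvis, \emph{Mathematics of Sudoku I}, Mathematical Spectrum \textbf{39} (2006), 15--22.

\bibitem{hall}
P.~Hall, \emph{On representatives of subsets}, J.~London Math.\ Soc.\ \textbf{10} (1935), 26--30.

\bibitem{li}
J.~Li, \emph{How many clues determine a unique Sudoku?}, arXiv:2612.06985 (2026).

\bibitem{linwu}
H.-H.~Lin and I-C.~Wu, \emph{Solving the minimum Sudoku problem}, Proceedings of the International Conference on Technologies and Applications of Artificial Intelligence, 2010.

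\bibitem{mtc}
G.~McGuire, B.~Tugemann and G.~Civario, \emph{There is no 16-clue Sudoku: solving the Sudoku minimum number of clues problem via hitting set enumeration}, Experimental Mathematics \textbf{23} (2014), 190--217; arXiv:1201.0749.

\bibitem{penrose}
R.~Penrose, \emph{Applications of negative dimensional tensors}, in: Combinatorial Mathematics and its Applications, Academic Press, 1971, 221--244.

\bibitem{warning}
E.~Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh.\ Math.\ Sem.\ Univ.\ Hamburg \textbf{11} (1935), 76--83.

\end{thebibliography}

\end{document}
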